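\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[equation]{}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\perf}{\mathcal{F}^{\mathfrak m}(R)}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsr}{\boldsymbol{r}}
\newcommand{\bss}{\boldsymbol{s}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsd}{\boldsymbol{\delta}}
\newcommand{\bse}{\boldsymbol{\eta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Dutta multiplicities via symmetric polynomials]{Dutta multiplicities and Betti numbers\\ via symmetric polynomials}
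\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyengar, Ma, and Walker bounded the Dutta multiplicity of a short complex from below by its Betti numbers and the multiplicity of the ring, for localizations of standard graded algebras of positive characteristic. This note gives an elementary proof of their theorem. Its tools are Koszul complexes, Hilbert's syzygy theorem, and Artin's basis of a polynomial ring over the symmetric polynomials. No sheaf cohomology, local cohomology, or $K$-theory is needed.
\end{abstract}

\keywords{Dutta multiplicity, finite free complex, Frobenius endomorphism, symmetric polynomial, Ulrich module}
\subjclass[2020]{13D40 (primary); 13A35, 13C14 (secondary)}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is a question about a commutative noetherian local ring $(R,\fm,k)$ of dimension $d$:
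\begin{quote}
How small can the homology of a finite free complex of length $d$ be?
\end{quote}

Write $\perf$ for the class of bounded complexes of finitely generated free $R$-modules with homology of finite length. Such a complex $F$ is \emph{short} if it is not exact and $F_n=0$ outside the range $0\le n\le d$. Its Betti numbers are $\beta_i(F)=\dim_k\HH_i(F\otimes_Rk)$, and $\chi(F)$ is the alternating sum of the lengths of its homology modules. The model is the Koszul complex on a system of parameters, for which $\beta_i=\binom di$ and $\chi$ is at least the multiplicity $e(R)$.

In general $\chi(F)$ can be negative \cite{Roberts}, and a better behaved invariant is wanted. Suppose $R$ has prime characteristic $p$. For each power $q$ of $p$, let $F^{[q]}$ be obtained from $F$ by raising the entries of its matrices to the $q$th power. The \emph{Dutta multiplicity} \cite{Dutta,Roberts} of $F$ is
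\[
\chi_\infty(F)=\lim_{q\to\infty}\frac{\chi(F^{[q]})}{q^d}\,.
\]
We give a new proof of the main theorem of Iyengar, Ma, and Walker \cite[Theorem~3 and Corollary~7.2]{IMW}.

\begin{ithm}
\label{th:main}
Let $A$ be a standard graded algebra over a field of characteristic $p>0$, let $R$ be its localization at the homogeneous maximal ideal, and set $d=\dim R$. Every short complex $F$ over $R$ satisfies
\[
\binom di\chi_\infty(F)\ \ge\ \beta_i(F)\,e(R)\qquad\text{for all $i$.}
\]
In particular $\chi_\infty(F)\ge e(R)$.
\end{ithm}

The complex $F$ need not be graded, and $A$ need not be Cohen-Macaulay or reduced. Taking for $F$ the minimal resolution of a module of finite length and finite projective dimension gives \cite[Theorem~2]{IMW}.

The proof in \cite{IMW} builds a lim Ulrich sequence of sheaves, using Serre vanishing and duality on a product of projective lines. It converts the sheaves into modules by means of local cohomology, and then finds the limit of their classes in a Grothendieck group decomposed into eigenspaces of Frobenius.

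More recently, in the course of proving Lech's conjecture, OpenAI \cite{OpenAI} obtained $\chi_\infty(F)\ge e(R)$ for all complete local domains of characteristic $p$. That argument, whose main estimate concerns $\beta_0$, uses normalized lengths on the perfection, hypercohomology on a blow-up, and vector bundles with prescribed cohomology. Ma has a version in mixed characteristic, which we know only through its citation in \cite{KC}. These results apply to rings that are not graded, and our method does not.

We deduce Theorem~\ref{th:main} from the statement below. Here $\nu(U)$ is the minimal number of generators of $U$, and $\kappa(U)$ is the total length of its Koszul homology on a fixed linear system of parameters of $A$. The equality $\kappa(U)=\nu(U)$ is the Ulrich condition.

\begin{ithm}
\label{th:modules}
Suppose in addition that the field is infinite and perfect, and that $c=d-1$ is positive. There are finitely generated graded $A$-modules $U_q$ such that both $\nu(U_q)$ and $\kappa(U_q)$ are $c!\,e(R)\,q^c+O(q^{c-1})$, and such that for each $F$ in $\perf$ one has
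\[
\chi(F\otimes_AU_q)=\frac{c!}{q}\,\chi(F^{[q]})+O(q^{c-1})\,.
\]
\end{ithm}

The modules are not new. Up to a small shift in degrees they are those of Ma \cite{Ma}, which also underlie \cite{IMW} and are related to the bundles of Eisenbud and Schreyer \cite[\S6]{ES}. The simplification lies in how their properties are established. Sorting monomials by their exponents modulo $q$ reduces the estimate for $\kappa(U_q)$ to the freeness of a single module, and that freeness follows from Artin's theorem on symmetric polynomials. This replaces all of the cohomology; see Section~\ref{se:symmetric}. The Euler characteristic is found by observing that a periodic polynomial is constant. This replaces the Grothendieck groups; see Section~\ref{se:veronese}. The passage from Theorem~\ref{th:modules} to Theorem~\ref{th:main} is one inequality, valid for all modules, with which we begin.

\section{Short complexes and Koszul homology}
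\label{se:koszul}

In this section $(R,\fm,k)$ is any local ring of dimension $d$, and $K$ is the Koszul complex on a system of parameters $\bsx$. For a complex $X$ we write $h_j(X)$ for the length of $\HH_j(X)$. For a finitely generated module $U$ set
\[
\nu(U)=\dim_k(U/\fm U)\qquad\text{and}\qquad\kappa(U)=\sum_jh_j(K\otimes U)\,.
\]
Thus $\nu(U)\le h_0(K\otimes U)\le\kappa(U)$.

\begin{chunk}
\label{ch:additive}
For $F$ in $\perf$, the function $\chi(F\otimes-)$ is additive on exact sequences of finitely generated modules. If $d\ge1$ it vanishes on modules of finite length, for localizing $F$ at a nonmaximal prime gives $\sum(-1)^n\rank F_n=0$.

If $G$ is a finite free complex and $X$ is a complex with homology of finite length, then filtering $G$ by its terms gives
\begin{equation}
\label{eq:filter}
h_j(G\otimes X)\le\sum_n\rank(G_n)\,h_{j-n}(X)\,.
\end{equation}
\end{chunk}

The next result is a quantitative form of \cite[Proposition~3.7 and Theorem~5.16]{IMW}. The splitting used in its proof is a standard device; compare \cite[Lemma~5.7]{IMW}, which is due to Bhatt, Hochster, and Ma.

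\begin{proposition}
\label{pr:inequality}
For each $F$ in $\perf$ there is a constant $C$ such that the following hold for every finitely generated module $U$.
\begin{enumerate}[\quad\rm(1)]
\item $|\chi(F\otimes U)|\le C\kappa(U)$.
\item If $F$ is short, then for $0\le i\le d$ one has
\[
\binom di\chi(F\otimes U)\ge\beta_i(F)\,\nu(U)-C\bigl(\kappa(U)-\nu(U)\bigr)\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Set $b=\sum\rank F_n$ and $\ve=\kappa(U)-\nu(U)$. The homology of $\operatorname{Hom}_R(F,F)$ has finite length, so for some $m\ge1$ the $m$th power of each parameter is null-homotopic on $F$. Let $K'$ be the Koszul complex on these powers. The cone of a null-homotopic map splits, so $\Sigma^dF$ is a direct summand of $F\otimes K'$. The exact triangles $K(y)\to K(yz)\to K(z)\to$ of Koszul complexes give $h_j(K'\otimes U)\le m^dh_j(K\otimes U)$. Hence \eqref{eq:filter} yields
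\[
h_j(F\otimes U)\le h_{j+d}(F\otimes K'\otimes U)\le m^d\sum_n\rank(F_n)\,h_{j+d-n}(K\otimes U)\,.
\]
Summing over $j$ proves (1). If $F$ is short and $j\ge1$, only positive indices $j+d-n$ occur on the right, so
\begin{equation}
\label{eq:higher}
\sum_{j\ge1}h_j(F\otimes U)\le m^db\,\ve\,.
\end{equation}

Let $J$ be the kernel of the natural surjection of complexes $K\otimes U\to U/\fm U$. This map is onto in homology, so $\sum h_j(J)=\ve$. The long exact sequence and two applications of \eqref{eq:filter} give
\begin{align*}
\beta_i(F)\,\nu(U)=h_i(F\otimes U/\fm U)
&\le h_i(K\otimes F\otimes U)+h_{i-1}(F\otimes J)\\
&\le\sum_{j\ge0}\binom d{i-j}h_j(F\otimes U)+b\,\ve\,.
\end{align*}
By \eqref{eq:higher}, the terms with $j\ge1$ contribute at most $2^dm^db\,\ve$, and $h_0(F\otimes U)$ is at most $\chi(F\otimes U)+m^db\,\ve$. This proves (2).
\end{proof}

\section{Frobenius and Veronese submodules}
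\label{se:veronese}

The following notation is in force until the end of the proof of Theorem~\ref{th:modules}.

\begin{chunk}
Let $k$ be an infinite perfect field of characteristic $p$, and $A$ a standard graded $k$-algebra of dimension $d=c+1\ge2$. Let $R=A_\fm$, where $\fm=A_{\ge1}$. Choose a system of parameters $\bsx=x_0,\dots,x_c$ of linear forms and set
\[
P=k[x_0,\dots,x_c]\subseteq A\,.
\]
The $P$-module $A$ is finitely generated, and comparing Hilbert polynomials shows that its rank is $e(R)$. For a finitely generated graded $A$-module $U$, the symbols $F\otimes U$, $\nu(U)$, and $\kappa(U)$ refer to the $R$-module $U_\fm$.

For a graded module $M$ over $A$ or over $P$, set
\[
M^{(q)}=\bigoplus_{t\in\bbZ}M_{tq}\,,
\]
where $M_{tq}$ is placed in degree $t$ and \emph{a ring element $a$ acts as $a^q$}. This functor is exact and commutes with restriction from $A$ to $P$. As $k$ is perfect, it preserves finite generation and finite length, and $\dim_k(M^{(q)})_t=\dim_kM_{tq}$.
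\end{chunk}

The lemma below does the work of the $K$-theoretic comparison in \cite[\S7]{IMW}.

\begin{lemma}
\label{le:euler}
For each $F$ in $\perf$ and each finitely generated graded $P$-module $W$ one has
\[
\sum_j(-1)^j\chi\bigl(F\otimes\tor^P_j(A,W)^{(q)}\bigr)=\frac{\rank_PW}{q}\,\chi(F^{[q]})\,.
\]
\end{lemma}

\begin{proof}
For $m\in\bbZ$ set $g(m)=\chi(F\otimes A(m)^{(q)})$. The Koszul complex on $\bsx$ over $A$ has homology of finite length. Twisting it by $m$ and applying $\chi(F\otimes(-)^{(q)})$ gives, by \ref{ch:additive},
\[
\sum_{j=0}^d(-1)^j\binom dj\,g(m-j)=0\qquad\text{for all $m$.}
\]
So $g$ is a polynomial function. It is also periodic, because $A(m+q)^{(q)}$ and $A(m)^{(q)}$ differ only in their gradings. Therefore $g$ is constant.

The direct sum of the modules $A(m)^{(q)}$ for $0\le m<q$ is $A$ itself, with $a$ acting as $a^q$. Tensoring it with $F$ gives $F^{[q]}$, with scalars restricted along Frobenius. The restriction does not change lengths, since $k$ is perfect. Thus the constant value of $g$ is $\chi(F^{[q]})/q$.

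Now let $L$ be a finite graded free resolution of $W$ over $P$. By additivity, the sum in the statement equals
\[
\sum_j(-1)^j\chi\bigl(F\otimes(A\otimes_PL_j)^{(q)}\bigr)=\sum_j(-1)^j\rank(L_j)\,\frac{\chi(F^{[q]})}{q}\,,
\]
and the alternating sum of the ranks of the $L_j$ is $\rank_PW$.
\end{proof}

\section{Symmetric polynomials}
\label{se:symmetric}

This section involves only the polynomial ring $P$.

\begin{chunk}
Let $S=k[u_1,v_1,\dots,u_c,v_c]$, graded by $\bbZ^c$ with $u_l$ and $v_l$ of degree the $l$th unit vector. Thus $\dim_kS_{\bsa}=\prod_l(a_l+1)$ for $\bsa\in\bbN^c$. Set
\[
\one=(1,\dots,1)\qquad\text{and}\qquad\bsd=(0,1,\dots,c-1)\,.
\]
We make $S$ a $P$-algebra by sending $x_j$ to the coefficient of $T^j$ in $\prod_{l=1}^c(v_l+u_lT)$, an element of degree $\one$. Each $\bbZ^c$-graded $S$-module $N$ then yields graded $P$-modules
\[
N[\bsa]=\bigoplus_{t\in\bbZ}N_{\bsa+t\one}\qquad\text{for $\bsa\in\bbZ^c$.}
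\]
\end{chunk}

The first assertion below is a homogenized form of a theorem of Artin \cite[II.G]{Artin}, whose argument we include. Geometrically, it describes a well-known Ulrich line bundle on a product of projective lines; see \cite{ESW}.

\begin{lemma}
\label{le:artin}
The $P$-module $S[\bsd]$ is free on $c!$ generators of degree $0$. For every $\bsa$ the $P$-module $S[\bsa]$ is finitely generated, of rank $c!$.
\end{lemma}

\begin{proof}
Setting each $v_l$ to $1$ sends $x_0$ to $1$ and $x_1,\dots,x_c$ to the elementary symmetric polynomials in $u_1,\dots,u_c$. These are algebraically independent, and generate a subfield $E$ of $k(u_1,\dots,u_c)$ of index $c!$. The same substitution takes the monomial basis of $S_{\bsd}$ to the $c!$ monomials
\[
u_1^{m_1}\cdots u_c^{m_c}\qquad\text{with $0\le m_l<l$.}
\]
The element $u_l$ has degree at most $l$ over $E(u_{l+1},\dots,u_c)$, being a root of $(T-u_1)\cdots(T-u_l)$. So these monomials span $k(u_1,\dots,u_c)$ over $E$, and hence are linearly independent over $E$. It follows that the multiplication map
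\[
P_t\otimes_kS_{\bsd}\longrightarrow S_{\bsd+t\one}
\]
is injective. Both sides have dimension $(t+1)\cdots(t+c)$ when $t\ge0$ and vanish when $t<0$, so the map is bijective.

Multiplication by a suitable monomial embeds $S[\bsa]$ in a twist of $S[\bsd]$, and the Hilbert polynomials of the two modules have the same leading term $t^c$. This gives the second assertion.
\end{proof}

\begin{chunk}
\label{ch:phi}
For a finitely generated $\bbN^c$-graded $S$-module $N$ set
\[
\Phi_q(N)=N[q\bsd+(q-1)\one]^{(q)}=\bigoplus_{t\ge0}N_{((t+1)q-1,\,\dots,\,(t+c)q-1)}\,.
\]
The functor $\Phi_q$ is exact. Its values are graded $P$-modules that vanish in negative degrees, and they are finitely generated by Lemma~\ref{le:artin}.

For any such $P$-module $U$, let $\ve(U)$ be the total dimension of the part of the Koszul homology $\HH(\bsx;U)$ in positive internal degrees. In internal degree $0$ the Koszul complex is just $U_0$. Hence, if $U$ comes from a graded $A$-module, then
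\begin{equation}
\label{eq:squeeze}
\dim_kU_0\le\nu(U)\le\kappa(U)=\dim_kU_0+\ve(U)\,.
\end{equation}
\end{chunk}

The decomposition in the next proof is the familiar splitting of Frobenius on a toric variety \cite{Thomsen}, in its simplest case.

\begin{lemma}
\label{le:splitting}
For each finitely generated $\bbN^c$-graded $S$-module $N$ one has
\[
\dim_k\Phi_q(N)_0=c!\,\rank_S(N)\,q^c+O(q^{c-1})\qquad\text{and}\qquad\ve(\Phi_q(N))=O(q^{c-1})\,.
\]
\end{lemma}

\begin{proof}
Rank and dimension are additive on short exact sequences, and the value of $\ve$ on a quotient $U/U'$ is at most $\ve(U)+\ve(U')$. Taking a finite free resolution of $N$, we may thus assume $N=S(-\bsa)$ with $\bsa\in\bbN^c$. We may also assume $q>a_l$ for all $l$. Then $\Phi_q(N)_0$ has dimension $\prod_l(lq-a_l)$, which gives the first estimate.

As $k$ is perfect, $S$ is free over its subring of $q$th powers, on the monomials $u^{\bsr}v^{\bss}$ with $0\le r_l,s_l<q$. For a nonzero homogeneous $f$ in $S$, the product $f^qu^{\bsr}v^{\bss}$ lies in $\Phi_q(N)_t$ exactly when, for some $\bse\in\bbZ^c$,
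\[
\deg f=\bsd-\bse+t\one\qquad\text{and}\qquad r_l+a_l=q\eta_l+(q-1-s_l)\quad\text{for all $l$.}
\]
The last equation is a division with remainder. So $\bsr$ determines both $\bss$ and $\bse=\bse(\bsr)$, with $\eta_l=\lfloor(r_l+a_l)/q\rfloor\in\{0,1\}$. The maps $f\mapsto f^qu^{\bsr}v^{\bss}$ therefore give an isomorphism of graded $P$-modules
\[
\bigoplus_{\bsr\in\{0,\dots,q-1\}^c}S[\bsd-\bse(\bsr)]\ \cong\ \Phi_q(N)\,.
\]
Of these $q^c$ summands, $\prod_l(q-a_l)$ are equal to $S[\bsd]$, for which $\ve=0$ by Lemma~\ref{le:artin}. The other $O(q^{c-1})$ summands belong to a finite list of finitely generated modules that does not depend on $q$. The second estimate follows.
\end{proof}

\section{Bounds on Dutta multiplicities}
\label{se:proofs}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{th:modules}]
Set $W_q=S[q\bsd+(q-1)\one]$. For $0\le j\le d$ consider
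\[
U^j_q=\tor^P_j(A,W_q)^{(q)}\qquad\text{and}\qquad N_j=\tor^P_j(A,S)\,.
\]
The $U_q^j$ are finitely generated graded $A$-modules. Computing $\tor$ from the minimal graded free resolution of $A$ over $P$ shows that the $N_j$ are finitely generated $\bbN^c$-graded $S$-modules, and that $U^j_q\cong\Phi_q(N_j)$ as graded $P$-modules.

The map $P\to S$ is injective by Lemma~\ref{le:artin}, so the fraction field of $S$ is flat over $P$. Hence $\rank_SN_0=\rank_PA=e(R)$, and $\rank_SN_j=0$ for $j\ge1$.

Take $U_q=U^0_q$. Lemma~\ref{le:splitting} and \eqref{eq:squeeze} give the required estimates for $\nu(U_q)$ and $\kappa(U_q)$. For $j\ge1$ they give $\kappa(U^j_q)=O(q^{c-1})$, and so $\chi(F\otimes U^j_q)=O(q^{c-1})$ by Proposition~\ref{pr:inequality}(1). Since $W_q$ has rank $c!$, Lemma~\ref{le:euler} now reads
\[
\chi(F\otimes U_q)+O(q^{c-1})=\frac{c!}{q}\,\chi(F^{[q]})\,.\qedhere
\]
\end{proof}

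\begin{proof}[Proof of Theorem~\ref{th:main}]
Extending the ground field changes none of the numbers in the statement, so we assume it is algebraically closed. Suppose first that $d\ge2$. Proposition~\ref{pr:inequality}(2), applied to the modules $U_q$ of Theorem~\ref{th:modules}, gives
\[
\binom di\,\frac{c!}{q}\,\chi(F^{[q]})\ \ge\ \beta_i(F)\,c!\,e(R)\,q^c-O(q^{c-1})\,.
\]
Dividing by $c!\,q^c$ and letting $q$ tend to infinity proves the inequality.

If $d=0$, then $\chi_\infty(F)=\beta_0(F)e(R)$. If $d=1$, then $\beta_0(F)=\beta_1(F)$, so it suffices to treat $i=0$. Replace $A$ by the polynomial ring $A[y]$, and $F$ by its tensor product with the Koszul complex on $y$. This preserves $e$, $\beta_0$, and $\chi_\infty$, and puts us in the case $d=2$.

For the last assertion we need $\beta_0(F)\ge1$. Some Betti number of a short complex is nonzero, so by what has been proved its Dutta multiplicity is positive. If $\beta_0(F)$ were $0$, then $\Sigma^{-1}F$ would be homotopy equivalent to a short complex with Dutta multiplicity $-\chi_\infty(F)<0$, a contradiction.
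\end{proof}

\begin{chunk}
We end by translating Theorem~\ref{th:modules} into the language of \cite{IMW}. The ratio $(\kappa(U_q)-\nu(U_q))/\nu(U_q)$ tends to $0$. By \eqref{eq:higher}, the sequence $(U_q)$ is therefore lim Cohen-Macaulay. It is lim Ulrich because the multiplicity $\chi(K\otimes U_q)$ differs from $\nu(U_q)$ by at most $\kappa(U_q)-\nu(U_q)$. Moreover
\[
\lim_{q\to\infty}\frac{\chi(F\otimes U_q)}{\nu(U_q)}=\frac{\chi_\infty(F)}{e(R)}\qquad\text{for every $F$ in $\perf$.}
\]
The real Grothendieck group of $R$ modulo numerical equivalence is finite dimensional \cite[Theorem~3.1]{Kurano}, so these equalities express convergence of the classes $[U_q]/\nu(U_q)$ in that group. Thus for $d\ge2$ one also recovers \cite[Theorem~7.1]{IMW}.
\end{chunk}

\begin{thebibliography}{99}

\bibitem{Artin}
E.~Artin, \emph{Galois theory}, 2nd ed., Notre Dame Mathematical Lectures, no.~2, University of Notre Dame, 1944.

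\bibitem{Dutta}
S.~P.~Dutta, \emph{Frobenius and multiplicities}, J. Algebra \textbf{85} (1983), 424--448.

\bibitem{ES}
D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem{ESW}
D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem{IMW}
S.~B.~Iyengar, L.~Ma, and M.~E.~Walker, \emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points}, Algebra Number Theory \textbf{16} (2022), 1213--1257; arXiv:2104.10140.

\bibitem{KC}
N.~KC, \emph{Modules with unbalanced support}, preprint (2026), arXiv:2610.40854.

\bibitem{Kurano}
K.~Kurano, \emph{Numerical equivalence defined on Chow groups of Noetherian local rings}, Invent. Math. \textbf{157} (2004), 575--619.

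\bibitem{Ma}
L.~Ma, \emph{Lim Ulrich sequences and Lech's conjecture}, Invent. Math. \textbf{231} (2023), 407--429; arXiv:2005.02338.

\bibitem{OpenAI}
OpenAI, \emph{Lech's multiplicity conjecture}, preprint (September 23, 2026), \url{https://github.com/openai/math}.

\bibitem{Roberts}
P.~Roberts, \emph{Intersection theorems}, Commutative algebra (Berkeley, CA, 1987), Math. Sci. Res. Inst. Publ., vol.~15, Springer, New York, 1989, 417--436.

\bibitem{Thomsen}
J.~F.~Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra \textbf{226} (2000), 865--874.

\end{thebibliography}

\end{document}
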